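\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\Top}{top}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{On the radical and primitivity of Hecke algebras and Hecke--Kiselman algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hecke algebra of a Coxeter system of finite rank is considered, over any
field and with any parameters. If the Coxeter group is irreducible and
infinite, the algebra is proved to be prime and semiprimitive, and to be
primitive exactly when the group is not affine. The radical of an arbitrary
Hecke algebra is then reduced to the case of a finite group. In particular,
the radical of the Hecke--Kiselman algebra of every unoriented graph is
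nilpotent and is defined by an explicit congruence. Finally, the
Hecke--Kiselman monoid of every oriented graph, and of every unoriented graph,
is shown to have a faithful representation by integer matrices.
\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite simple graph, each edge of which may or may not be
oriented. Ganyushkin and Mazorchuk \cite{GM} attached to $\Theta$ the
Hecke--Kiselman monoid $\HK_\Theta$. Its generators are the vertices of
$\Theta$, and its relations are:
\begin{itemize}
\item[(i)] $s^2=s$ for every vertex $s$,
\item[(ii)] $st=ts$ if $s,t$ are not adjacent,
\item[(iii)] $sts=tst$ if $s,t$ are joined by an unoriented edge,
\item[(iv)] $sts=tst=st$ if there is an arrow $s\to t$.
\end{itemize}
Let $K$ be a field. Okni\'nski and Wiertel \cite{OW} found the Jacobson radical
$\J(K[\HK_\Theta])$ for the oriented graphs whose algebra satisfies a
polynomial identity. They showed that oriented cycles give semiprime algebras,
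and that the radical is generated by the commutators along the arrows lying on
no cycle. We solve the same problem for the other extreme class, the unoriented
graphs, without assuming a polynomial identity. Here $K[\HK_\Theta]$ is the
$0$-Hecke algebra of a simply laced Coxeter group. The argument does not depend
on the form of relation (i), so we give it for all Hecke algebras.

Let $(W,S)$ be a Coxeter system with $S$ finite and with length function
$\ell$. Choose $a_s,b_s\in K$, for $s\in S$, depending only on the conjugacy
class of $s$. The Hecke algebra $H=H(W)$ has a basis $T_w$, $w\in W$, with
$T_1=1$ and
$$T_sT_w=\begin{cases}T_{sw}&\text{if }\ell(sw)>\ell(w),\\
a_sT_w+b_sT_{sw}&\text{if }\ell(sw)<\ell(w),\end{cases}$$
see \cite{Hum}, Section~7.1. The values $(a_s,b_s)=(q_s-1,q_s)$, $(1,0)$,
$(0,1)$ and $(0,0)$ give the Iwahori--Hecke algebra, the $0$-Hecke algebra, the
group algebra and the nil-Coxeter algebra, respectively. An irreducible Coxeter
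group is called \emph{indefinite} if it is neither finite nor affine. The main
result of the paper is the following.

\begin{theorem}\label{main}
Assume that $W\neq 1$ has no finite irreducible component. Then, for every
field and all parameters, $H$ is prime and semiprimitive. Moreover,
\begin{enumerate}
\item if all components of $W$ are affine, then $H$ is a PI-algebra and is not
primitive,
\item if all components of $W$ are indefinite, then $H$ is left and right
primitive, its extended centroid is $K$, and each of its nonzero ideals
contains a free right ideal of infinite rank.
\end{enumerate}
\end{theorem}

The affine case has been studied extensively. The polynomial identity comes
from the theorem of Bernstein and Lusztig on the center \cite{Lus}, extended to
noninvertible parameters by Vign\'eras \cite{Vig}. Recently Benson and Lim
\cite{BL} proved that the nil-Coxeter algebra of type $\tilde A_n$ is a prime
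PI-algebra. In the indefinite case, the closest result for arbitrary parameters
that we know of is due to Marquis and Raum \cite{MR}: the center of $H$ is
trivial, over any coefficient ring. Theorem~\ref{main} strengthens this over
fields, and its proof does not use their result. For group algebras, primeness
is decided by Connell's theorem, and primitivity is known for large classes of
groups, see \cite{Pas,For,AN,AbD}. We borrow three ideas from that theory: the
$\Delta$-method, Formanek's construction of a one-sided ideal comaximal with
all nonzero ideals, and the reduction to a countable field. What replaces the
group law is a supply of reduced products, provided by Lemmas~\ref{connect},
\ref{separate} and \ref{families}.

The radical of an arbitrary Hecke algebra can now be described. Write
$W=W_f\times W_\infty$, where $W_f$ is the product of the finite components and
$W_\infty$ is the product of the infinite ones. Then
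$H=H(W_f)\otimes H(W_\infty)$. If $\rho$ is a congruence on a monoid $M$, then
$I(\rho)$ stands for the kernel of $K[M]\to K[M/\rho]$.

\begin{theorem}\label{radical}
The radical of $H$ is nilpotent and is equal to $\J(H(W_f))\otimes H(W_\infty)$.

In particular, let $\Theta$ be an unoriented graph. Let $\Theta'$ be obtained
from $\Theta$ by erasing the edges of the components that are Dynkin diagrams,
and let $\rho$ be the congruence generated by the pairs $(st,ts)$ corresponding
to the erased edges. Then
\begin{enumerate}
\item $\J(K[\HK_\Theta])=I(\rho)$, and the algebra modulo its radical is
$K[\HK_{\Theta'}]$,
\item $K[\HK_{\Theta'}]$ is a direct product of $2^k$ copies of a prime
algebra, where $k$ is the number of vertices in the Dynkin components,
\item if $\Theta$ is connected, then $K[\HK_\Theta]$ is primitive if and only
if $\Theta$ is neither a Dynkin nor an extended Dynkin diagram.
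\end{enumerate}
\end{theorem}

So the answer has the same shape as in \cite{OW}, with the non-Dynkin
components in the role of the oriented cycles.

Our last result concerns faithful matrix representations of Hecke--Kiselman
monoids. The problem of finding them goes back to \cite{GM}. They were
constructed for Kiselman's monoids in \cite{KM} and for some other acyclic
graphs in \cite{Fors}.

\begin{theorem}\label{linear}
Let $\Theta$ be an oriented graph or an unoriented graph. Then $\HK_\Theta$
embeds in a monoid of integer matrices, and $K[\HK_\Theta]$ embeds in a matrix
algebra over the group algebra of a Coxeter group.
\end{theorem}

Connected graphs with both arrows and unoriented edges are not covered by
Theorems~\ref{radical} and \ref{linear}. They exhibit new phenomena already on
four vertices \cite{AD1}, and we do not settle either problem for them.

\section{Some background}

We refer to \cite{Hum,BB} for the basic theory of Coxeter groups. A product
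$w_1\cdots w_k$ in $W$ is \emph{reduced} if its length is
$\ell(w_1)+\cdots+\ell(w_k)$. If $w=uv$ is reduced, then $u$ is a \emph{prefix}
and $v$ is a \emph{suffix} of $w$. Two elements are \emph{compatible} if they
are prefixes of a common element. Two remarks will be used repeatedly. Elements
with incompatible prefixes are incompatible. If $xu$ and $xu'$ are reduced and
compatible, then $u$ and $u'$ are compatible.

For $0\neq f\in H$, let $\deg f$ be the largest length of an element $w$ such
that $T_w$ occurs in $f$, and let $\Top(f)$ be the set of these longest
elements. We put $\deg 0=-\infty$. We have $T_uT_v=T_{uv}$ if $uv$ is reduced,
and $\deg(T_uT_v)<\ell(u)+\ell(v)$ otherwise. This gives the following rule.
\begin{itemize}
\item[(T)] Let $f_1,\ldots,f_k$ be nonzero and $d=\sum\deg f_i$. Then
$\deg(f_1\cdots f_k)\leqslant d$. If $\ell(z)=d$, then the coefficient of $T_z$
in $f_1\cdots f_k$ is the sum, over all factorizations $z=w_1\cdots w_k$ with
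$w_i\in\Top(f_i)$, of the products of the corresponding coefficients.
\end{itemize}
Note that the factorizations in (T) are necessarily reduced.

Let $V$ be the geometric representation of $W$. It has the basis of simple
roots $\alpha_s$ and the invariant form
$B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. It is faithful, with discrete image.
Let $\Phi=\Phi^+\cup\Phi^-$ be the set of roots, and let $r_\beta$ be the
reflection in $\beta\in\Phi$. Put
$$W_\beta=\{w\in W: w^{-1}\beta\in\Phi^-\},\qquad
N(w)=\{\beta\in\Phi^+: w\in W_\beta\}.$$
Then $gW_\beta=W_{g\beta}$, and different roots give different sets $W_\beta$.
Also, $|N(w)|=\ell(w)$, an element $u$ is a prefix of $w$ if and only if
$N(u)\subseteq N(w)$, and $N(uv)=N(u)\cup uN(v)$ if $uv$ is reduced. The
\emph{cone} of $u$ is the set $C(u)=\{t: ut\text{ is reduced}\}$. The
\emph{type} of $v$ is the set $\{t: tv\text{ is reduced}\}$. We need three
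results of Brink and Howlett \cite{BH}, see also \cite{BB}, Chapter~4.
\begin{itemize}
\item[(B1)] Let $\beta,\gamma\in\Phi^+$. If $B(\beta,\gamma)\leqslant-1$, then
$W_\beta\cap W_\gamma=\emptyset$. If $B(\beta,\gamma)\geqslant1$, then one of
the sets $W_\beta,W_\gamma$ contains the other.
\item[(B2)] Only finitely many of the numbers $B(\beta,\gamma)$, for
$\beta,\gamma\in\Phi$, lie in $[-1,1]$.
\item[(B3)] There are finitely many cones and finitely many types.
\end{itemize}

Let $W$ be infinite. Denote by $G$ its Zariski closure in
$\mathrm{GL}(V\otimes\mathbb C)$, and by $G^0$ the identity component. A subset
of $W$ will be called \emph{thin} if its closure has dimension less than
$\dim G$, that is, if the closure contains no coset of $G^0$. Finite sets are
thin, and so are finite unions and left or right translates of thin sets. The
group $W$ is not thin. If the stabilizer of a vector, or the centralizer of an
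element, is not thin, then it contains the finite index subgroup $W\cap G^0$.
Hence
\begin{itemize}
\item[(Z1)] $\{w: w\gamma=\beta\}$ is thin if the orbit of the root $\gamma$ is
infinite,
\item[(Z2)] $\{t: t^{-1}ht=h'\}$ is thin if the conjugacy class of $h$ is
infinite.
\end{itemize}
If $W$ is irreducible, then every proper invariant subspace of $V$ lies in the
radical of $B$, by \cite{Hum}, Section~6.3. So the orbit of a root spans $V$,
and it is infinite if $W$ is infinite. Therefore (Z1) applies to all roots as
soon as $W$ has no finite component.

Suppose now that $W$ is irreducible and indefinite; equivalently, $W$ is
irreducible and $B$ is not positive semidefinite. Let $\bar V$ be the quotient
of $V\otimes\mathbb C$ by the radical of $B$. Then $\dim\bar V\geqslant3$.
Indeed, either two simple roots span a positive definite plane, while $B$ also
takes negative values, or all $m_{st}$ with $s\neq t$ are infinite and any
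three simple roots have a nonsingular Gram matrix. We shall use the theorem of
Benoist and de la Harpe \cite{BdH} in the following form:
\begin{itemize}
\item[(Z3)] the group induced by $G^0$ on $\bar V$ is $\mathrm{SO}(\bar V,B)$.
\end{itemize}
Thus $G^0$ acts irreducibly on $\bar V$ and transitively on the quadric
$B(x,x)=1$ in $\bar V$. Part 3 of the next lemma is due to Edgar \cite{Edg}; we
include a short proof.

\begin{lemma}\label{generic}
Let $W$ be irreducible and indefinite, and let $1\neq h\in W$.
\begin{enumerate}
\item The conjugacy class of $h$ is infinite.
\item If $\beta\in\Phi$ and $\lambda\leqslant1$, then
$\{t\in W: B(ht\beta,t\beta)=\lambda\}$ is thin.
\item For every $k$ there are $\beta_1,\ldots,\beta_k\in\Phi^+$ with
$B(\beta_i,\beta_j)\leqslant-1$ for $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrix of $B$ is $I-A$, where $A$ is nonnegative, irreducible and has
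an eigenvalue greater than $1$. The Perron--Frobenius theorem gives
$\delta\in V$ with positive coordinates such that $B(\delta,\alpha_s)<0$ for
all $s$. If $w=s_1\cdots s_n$ is a reduced word, then
$$w\delta-\delta=\sum_{i=1}^n-2B(\delta,\alpha_{s_i})\,
s_1\cdots s_{i-1}\alpha_{s_i}$$
is a positive combination of positive roots. So
\begin{equation}\label{delta}
B(w\delta,\delta)<B(\delta,\delta)<0\qquad\text{for }w\neq1.
\end{equation}
Consequently, an identity $B(hx,x)=\lambda B(x,x)$ on $\bar V$ is possible only
with $\lambda>1$.

If the class of $h$ is finite, then $h$ commutes with $G^0$. By (Z3) it acts on
$\bar V$ as $\pm1$, which gives such an identity with $\lambda=\pm1$. If the
set in part 2 is not thin, then $B(hx,x)=\lambda$ on $gG^0\beta$ for some
$g\in G$. By (Z3) this holds on the whole quadric $B(x,x)=1$, so again we get
such an identity, with $\lambda\leqslant1$. This proves parts 1 and 2.

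Since $W$ is infinite and discrete, $\Phi$ is unbounded. Choose
$\gamma_n\in\Phi^+$ with $\|\gamma_n\|\to\infty$ such that
$\gamma_n/\|\gamma_n\|$ converges to some $\xi$. The coordinates of $\xi$ are
nonnegative, so $B(\delta,\xi)<0$. In particular, $\xi$ is not in the radical
of $B$. The vectors $r_{\gamma_n}\delta/\|\gamma_n\|^2$ converge to a positive
multiple of $\xi$. Hence (\ref{delta}) implies that
$B(w\xi,w'\xi)\leqslant0$ for all $w,w'\in W$. For a fixed $w'$, equality holds
only on a thin set of elements $w$, because $G^0\xi$ spans $\bar V$. So we can
successively choose $w_1,\ldots,w_k$ with $B(w_i\xi,w_j\xi)<0$ for $i\neq j$.
If $n$ is large, the roots $\beta_i=w_i\gamma_n$ are positive and satisfy the
required inequalities.
\end{proof}

Let $\Delta$ be the subgroup of elements of $W$ with a finite conjugacy class.
For an irreducible affine group it is the lattice of translations, and for an
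indefinite group it is trivial by Lemma~\ref{generic}. So, if $W$ has no finite
component, $\Delta$ is free abelian.

The $0$-Hecke monoid of $W$ is the set $W$ with the associative operation $*$
such that $s*w$ is the longer of $w,sw$, and $w*s$ is the longer of $w,ws$, for
$s\in S$. By induction on the length, $u*v$ has $u$ as a prefix and $v$ as a
suffix, and $u*v=u'v=uv'$ for some $u',v'$ with $\ell(u')\leqslant\ell(u)$ and
$\ell(v')\leqslant\ell(v)$. We use this monoid to join any two elements of $W$.
Put
$$C(u,v)=\{t\in W: utv\text{ is reduced}\}.$$
This set depends only on the cone of $u$ and on the type of $v$. For Fuchsian
groups a related connectivity property was proved in \cite{GMP}.

\begin{lemma}\label{connect}
Assume that $W\neq1$ has no finite component. Then $C(u,v)$ is not thin, for
all $u,v\in W$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of all $y$ with $yN(v)\cap N(u)\neq\emptyset$. It is thin by
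(Z1). Take any $x\in W$ and put $z=u*x*v$. Then $z=u'xv'$, where
$\ell(u')\leqslant\ell(u)$ and $\ell(v')\leqslant\ell(v)$. Moreover, $u$ is a
prefix of $z$, and $z=yv$ is a reduced product for some $y$. Thus
$$N(u)\subseteq N(z)=N(y)\cup yN(v).$$
If $y\notin Y$, then $u$ is a prefix of $y$, which means that $y\in uC(u,v)$.
In either case $x\in u'^{-1}\big(Y\cup uC(u,v)\big)vv'^{-1}$. So $W$ is covered
by finitely many two-sided translates of $Y\cup uC(u,v)$. Since $W$ is not
thin, neither is $C(u,v)$.
\end{proof}

In particular, every cone $C(u)=C(u,1)$ is infinite. Being closed under taking
prefixes, it contains elements of every length. Also, by (B3), there is a
number $D$ such that every set $C(u,v)$ contains an element of length at
most~$D$.

\section{Main results}

We begin with primeness, which is proved for the affine and the indefinite
components at the same time.

\begin{proposition}\label{prime}
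If $W\neq1$ has no finite component, then $H$ is prime.
\end{proposition}

\begin{proof}
Let $f,f'\in H$ be nonzero. Choose $y\in W$ so that the set
$$Z=\{v\in\Top(f'): yv\text{ is reduced}\}$$
is nonempty and as small as possible. If $xyv$ is reduced for one $v\in Z$,
then by minimality it is reduced for all $v\in Z$. So all elements of
$yZ=\Top(T_yf')$ have the same type. Replacing $f'$ by $T_yf'$, we may assume
that all elements of $\Top(f')$ have the same type.

Fix a total order on the group $\Delta$ that is invariant under multiplication.
Choose $u\in\Top(f)$ such that $ud\notin\Top(f)$ for all $d\in\Delta$, $d>1$.
The set $C=C(u,v)$ is the same for all $v\in\Top(f')$. An equality
$u'tv'=utv$ can be written as $t^{-1}(u^{-1}u')t=vv'^{-1}$. So, by (Z2) and
Lemma~\ref{connect}, there is $t\in C$ with the following property:
$$u'tv'=utv,\quad u'\in\Top(f),\quad v,v'\in\Top(f')
\quad\Longrightarrow\quad u^{-1}u'\in\Delta.$$
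Now choose $v\in\Top(f')$ such that $dtv\notin t\Top(f')$ for all
$d\in\Delta$, $d>1$.

Suppose that $u'tv'=utv$ with $u'\in\Top(f)$ and $v'\in\Top(f')$. Then $u'=ud$
and $tv'=d^{-1}tv$ for some $d\in\Delta$. The choice of $u$ gives
$d\leqslant1$, and the choice of $v$ gives $d^{-1}\leqslant1$. Hence $u'=u$ and
$v'=v$. As $utv$ is reduced, (T) shows that $T_{utv}$ occurs in $fT_tf'$. So
$fHf'\neq0$.
\end{proof}

Until the proof of Theorem~\ref{main} we assume that $W\neq1$ and that all
components of $W$ are indefinite. The next lemma is the key to primitivity.

\begin{lemma}\label{separate}
Let $u_0\in W$ and let $U\subseteq W$ be finite. There is $y\in C(u_0)$ such
that those of the products $uy$, $u\in U$, that are reduced are pairwise
incompatible.
\end{lemma}

\begin{proof}
If $y$ has the required property for a pair of elements of $U$, then so does
every element with prefix $y$. To deal with a further pair $u,u'$, we may apply
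the lemma to $u_0y$ and $\{uy,u'y\}$ and multiply $y$ by the resulting element.
So it is enough to consider $U=\{u,u'\}$, with $u\neq u'$. We may also assume
that $W$ is irreducible, by choosing $y$ in a component in which $u$ and $u'$
differ.

By Lemma~\ref{generic} and (B3), there are $\beta_1,\beta_2,\beta_3\in\Phi^+$
with $B(\beta_i,\beta_j)\leqslant-1$ for $i\neq j$, such that the three
reflections $p_i=r_{\beta_i}$ have the same type. Note that
$\beta_i\in N(p_i)$. Put $h=u^{-1}u'$. By (B2), Lemma~\ref{generic} and
Lemma~\ref{connect}, there is an element $t$ of the set
$C(u_0,p_1)=C(u_0,p_2)=C(u_0,p_3)$ such that
\begin{equation}\label{choice}
|B(ht\beta_i,t\beta_i)|>1\qquad\text{for }i=1,2,3.
\end{equation}
We show that one of the elements $y_i=tp_i$ is as desired. Suppose, on the
contrary, that $uy_i$ and $u'y_i$ are reduced and compatible for every $i$. Put
$g=u'u^{-1}$ and $\gamma_i=ut\beta_i$. Then $\gamma_i\in N(uy_i)$ and
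$g\gamma_i\in N(u'y_i)$. So these roots are positive, and
$W_{\gamma_i}\cap W_{g\gamma_i}\neq\emptyset$ by compatibility. Since
$B(g\gamma_i,\gamma_i)=B(ht\beta_i,t\beta_i)$, it follows from (B1) and
(\ref{choice}) that $B(g\gamma_i,\gamma_i)>1$. Hence $g\gamma_i\neq\gamma_i$,
and by (B1) there is $g_i\in\{g,g^{-1}\}$ with
$g_iW_{\gamma_i}\subsetneq W_{\gamma_i}$.

The sets $g_i^{-n}W_{\gamma_i}$, $n\geqslant0$, form a strictly increasing
chain. So the roots $g_i^{-n}\gamma_i$ are distinct, and those of them that are
positive belong to the finite set $N(uy_i)$. Therefore $g_i^{-n}\gamma_i$ is
negative for all large $n$; that is, $g_i^n\in W_{\gamma_i}$. Two of the
elements $g_1,g_2,g_3$ are equal, so two of the sets $W_{\gamma_i}$ intersect.
But the sets $W_{\gamma_i}=utW_{\beta_i}$ are pairwise disjoint by (B1), a
contradiction.
\end{proof}

We also need infinitely many incompatible ways of extending an element to the
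left, with exact control of the length.

\begin{lemma}\label{families}
There are subsets $P_1,P_2,\ldots$ of $W$ such that
\begin{enumerate}
\item elements of $P_j$ are incompatible with elements of $P_{j'}$ if
$j\neq j'$,
\item for every $j$, every $z\in W$ and all sufficiently large $L$, there is
$x\in P_j$ of length $L$ such that $xz$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be as at the end of the previous section. Choose $c\in W$ of length
$D$, and suffixes $c_0,\ldots,c_D$ of $c$ with $\ell(c_i)=i$. By
Lemma~\ref{separate}, there is $y\in C(c)$ such that the reduced products
$c_0y,\ldots,c_Dy$ are pairwise incompatible.

Lemma~\ref{generic}, (B1) and (B3) provide two incompatible reflections $p,p'$
of the same type. If $w\in C(c)$ and $t\in C(cw,p)=C(cw,p')$, then $wtp$ and
$wtp'$ are incompatible elements of $C(c)$ with prefix $w$. Apply this to
$w=y$, keep one of the two resulting elements, apply it to the other one, and
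continue in this way. We get pairwise incompatible elements
$y_1,y_2,\ldots$ of $C(c)$, all with prefix $y$.

Let $P_j$ consist of the elements that have one of $c_0y_j,\ldots,c_Dy_j$ as a
prefix. Let $j\neq j'$. If $i\neq i'$, then $c_iy_j$ and $c_{i'}y_{j'}$ are
incompatible because $c_iy$ and $c_{i'}y$ are. If $i=i'$, they are incompatible
because $y_j$ and $y_{j'}$ are. This proves part 1.

Let $L\geqslant D+\ell(y_j)$. There is $y'\in C(c)$ of length $L-D$ with prefix
$y_j$. Choose $t\in C(cy',z)$ with $\ell(t)\leqslant D$. Then
$x=c_{D-\ell(t)}y't$ satisfies the conditions in part 2.
\end{proof}

These lemmas allow us to find, in any countable family of nonzero ideals,
elements whose right multiples admit no cancellation in the top degree.

\begin{proposition}\label{free}
Let $f_1,f_2,\ldots$ be nonzero elements of $H$. There are elements
$e_n\in Hf_nH$ of positive degree such that
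$$\deg\Big(\sum_ne_nh_n\Big)=\max_n\,(\deg e_n+\deg h_n)$$
for all $h_1,h_2,\ldots\in H$, almost all equal to zero.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{separate} to $U=\Top(f_n)$ and some $u_0\in U$, and replace
$f_n$ by $f_nT_y$. By (T), we may thus assume that the elements of $\Top(f_n)$
are pairwise incompatible. Fix $u_n\in\Top(f_n)$.

Let $v_1,\ldots,v_m$ represent all the types, and choose
$t_{ni}\in C(u_n,v_i)$. Relabel the sets of Lemma~\ref{families} as $P_{ni}$,
where $n\geqslant1$ and $1\leqslant i\leqslant m$. For every $n$ there are a
number $L_n>0$ and elements $x_{ni}\in P_{ni}$ such that, for all $i$, the
product $x_{ni}u_nt_{ni}v_i$ is reduced and
$$\ell(x_{ni})+\deg f_n+\ell(t_{ni})=L_n.$$
Define
$$e_n=\sum_{i=1}^mT_{x_{ni}}f_nT_{t_{ni}}.$$

Suppose that not all $h_n$ are zero, and put $M=\max_n(L_n+\deg h_n)$. Clearly
$\sum e_nh_n$ has degree at most $M$. Fix $n$ for which the maximum is
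attained. Take $v\in\Top(h_n)$, and let $i$ be such that $v$ has the type of
$v_i$. Then $z=x_{ni}u_nt_{ni}v$ is a reduced product of length $M$. By (T),
every contribution to the coefficient of $T_z$ in $\sum e_nh_n$ comes from a
reduced factorization
$$z=x_{n'i'}u't_{n'i'}v',\qquad u'\in\Top(f_{n'}),\quad v'\in\Top(h_{n'}).$$
Here $x_{ni}$ and $x_{n'i'}$ are compatible, so $(n',i')=(n,i)$. Next, $u_n$
and $u'$ are compatible, so $u'=u_n$. It follows that $v'=v$. Thus there is
exactly one contribution, and $\sum e_nh_n$ has degree $M$. Taking one $h_n$
equal to $1$ and the others equal to $0$, we see that $\deg e_n=L_n$.
\end{proof}

One more fact is required in order to treat uncountable fields.

\begin{lemma}\label{centroid}
If $f,f'\in H$ and $fT_tf'=f'T_tf$ for all $t\in W$, then $f$ and $f'$ are
linearly dependent.
\end{lemma}

\begin{proof}
Suppose that they are independent, and take $u\in\Top(f)$. The hypothesis is
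preserved if a multiple of $f$ is subtracted from $f'$. So we may assume that
$T_u$ does not occur in $f'$. Take $v\in\Top(f')$. Since $\Delta=1$, by (Z2)
and Lemma~\ref{connect} there is $t\in C(u,v)$ such that the equality
$u'tv'=utv$, with $u',v'\in\Top(f)\cup\Top(f')$, forces $u'=u$. By (T), the
element $T_{utv}$ occurs in $fT_tf'$ but not in $f'T_tf$, a contradiction.
\end{proof}

We can now put these results together.

\begin{proof}[Proof of Theorem~\ref{main}]
Primeness is Proposition~\ref{prime}.

Assume first that all components are indefinite. If $\zeta$ belongs to the
extended centroid of $H$, there is $f\neq0$ with $\zeta f\in H$.
Lemma~\ref{centroid}, applied to $f$ and $\zeta f$, shows that $\zeta\in K$.
Proposition~\ref{free}, applied to a constant sequence, yields a free right
ideal of infinite rank inside any nonzero ideal.

Let $K_0\subseteq K$ be the subfield generated by the parameters, and let
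$H_0\subseteq H$ be the Hecke algebra over $K_0$. It is countable. We claim
that every nonzero ideal $I$ of $H=K\otimes_{K_0}H_0$ contains a nonzero
element of $H_0$. Choose $0\neq f=\sum_{i=1}^k\lambda_if_i\in I$, with
$\lambda_i\in K$, $f_i\in H_0$ and $k$ minimal. Then both the $\lambda_i$ and
the $f_i$ are linearly independent over $K_0$. For every $t\in W$ the element
$$fT_tf_1-f_1T_tf=\sum_{i=2}^k\lambda_i(f_iT_tf_1-f_1T_tf_i)$$
belongs to $I$, so it is zero by minimality. If $k>1$, we get
$f_2T_tf_1=f_1T_tf_2$ for all $t$, contrary to Lemma~\ref{centroid} for $H_0$.
So $k=1$, and the claim follows.

Now let $f_1,f_2,\ldots$ be the list of all nonzero elements of $H_0$, and let
$e_n\in Hf_nH$ be given by Proposition~\ref{free}. If the $h_n$ are not all
zero, then $\sum e_nh_n$ has positive degree, greater than that of $\sum h_n$.
Hence $\sum(1+e_n)h_n\neq1$. So the right ideal $\sum(1+e_n)H$ is contained in
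a maximal right ideal $R$. The annihilator of the simple module $H/R$ is an
ideal contained in $R$. If it were nonzero, it would contain some $f_n$, hence
also $e_n$, and we would get $1\in R$. Thus $H$ is right primitive. It is left
primitive as well, because $T_w\mapsto T_{w^{-1}}$ defines an
anti-automorphism. This proves part 2.

Assume next that all components are affine. Consider the Hecke algebra over
$\mathbb C$ whose parameters, one pair for each conjugacy class meeting $S$,
are algebraically independent. After rescaling the generators $T_s$, it becomes
a tensor product of affine Iwahori--Hecke algebras with nonzero parameters. By
\cite{Lus,Vig} it is a finitely generated module over its center, so it
satisfies a standard identity. This identity is multilinear and has integer
coefficients. It therefore holds in the generic Hecke algebra over the
polynomial ring $\mathbb Z[a_s,b_s]$, and in all its specializations. So $H$ is
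a finitely generated PI-algebra. Such an algebra has a nilpotent radical, and
its simple modules are finite dimensional, see \cite{Row}, Section~6.3. As $H$
is prime and infinite dimensional, it is semiprimitive and not primitive. This
proves part 1.

It remains to prove semiprimitivity in general. Write $H=H'\otimes H''$, where
$H'$ corresponds to the affine components and $H''$ to the indefinite ones. If
$K$ is algebraically closed, then by the previous paragraph $H'$ is a subdirect
product of algebras $M_n(K)$. So $H$ is a subdirect product of the primitive
algebras $M_n(H'')$. For an arbitrary field we use the inclusion
\begin{equation}\label{ext}
\J(A)\subseteq\J(\bar K\otimes_KA),
\end{equation}
which holds for every $K$-algebra $A$ and the algebraic closure $\bar K$ of
$K$, see \cite{Lam}, Section~5.
\end{proof}

The description of the radical follows quickly.

\begin{proof}[Proof of Theorem~\ref{radical}]
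The algebra $H(W_f)$ is finite dimensional, so the ideal
$\J(H(W_f))\otimes H(W_\infty)$ is nilpotent. The quotient of $H$ by this ideal
is a finite direct product of algebras $A\otimes_KH(W_\infty)$, with $A$ simple
and finite dimensional. Let $F$ be the center of $A$. Then
$$\bar F\otimes_F\big(A\otimes_KH(W_\infty)\big)\cong
M_n\big(\bar F\otimes_KH(W_\infty)\big)$$
for some $n$, and this algebra is semiprimitive by Theorem~\ref{main}. By
(\ref{ext}), applied over $F$, so is $A\otimes_KH(W_\infty)$. The first
assertion is proved.

For an unoriented graph $\Theta$, let $W$ be the Coxeter group with diagram
$\Theta$. Then $K[\HK_\Theta]=H$, with $a_s=1$ and $b_s=0$. The finite
components of $W$ correspond to Dynkin diagrams, and the affine ones to
extended Dynkin diagrams. By Norton's theorem \cite{Nor}, all simple modules of
$H(W_f)$ are one dimensional, so its radical contains all commutators. Modulo
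the commutators of the generators, $H(W_f)$ is the algebra of the free
semilattice monoid on $k$ generators, that is, $K^{2^k}$. Hence these
commutators generate $\J(H(W_f))$. It follows that $\J(H)=I(\rho)$ and
$$H/\J(H)\cong K[\HK_{\Theta'}]\cong H(W_\infty)^{2^k}.$$
Parts 1--3 are now consequences of Theorem~\ref{main} and of the fact that the
algebra of a Dynkin diagram is finite dimensional and not simple.
\end{proof}

We turn to matrix representations. In both cases of Theorem~\ref{linear} the
matrices record the work of a finite automaton that computes a normal form.
For oriented graphs we use the reductions of \cite{MO,AD2}. We arrange them in
one pass from the left followed by one pass from the right, in the manner of
Elgot and Mezei \cite{EM}.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $S$ be the set of vertices. Let $W$ be the Coxeter group in which
$m_{st}=3$ for unoriented edges, $m_{st}=\infty$ for arrows, and $m_{st}=2$ for
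the remaining pairs. We shall construct a homomorphism $\Psi$ from
$\HK_\Theta$ to square matrices with entries in $W\cup\{0\}$, multiplied over
$\mathbb Z[W]$, with the following property. The matrix $\Psi(x)$ has exactly
one nonzero entry $\nu(x)$ in a certain fixed set of positions, and the map
$\nu:\HK_\Theta\to W$ is injective.

This will suffice. Indeed, by adding up the entries in these positions we see
that the matrices $\Psi(x)$ are linearly independent over $K$. Moreover, the
geometric representation of $W$ is faithful and integral. Replacing the entries
of $\Psi(x)$ by their images in it, we get a faithful representation of
$\HK_\Theta$ by integer matrices.

Let $\Theta$ be unoriented, so that $\HK_\Theta=(W,*)$. If $s\in C(w)$, then
$w*s=ws$ and
$$C(ws)=\{t: st\text{ is reduced and }st\in C(w)\}.$$
Otherwise $w*s=w$. By induction on $\ell(x)$, the cone $C(w*x)$ and the element
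$w^{-1}(w*x)$ depend only on $C(w)$ and $x$. Index the rows and columns by the
cones, which are finite in number by (B3). Let the only nonzero entry of
$\Psi(x)$ in row $C(w)$ be $w^{-1}(w*x)$, placed in column $C(w*x)$. Then
$\Psi$ is a homomorphism, and the nonzero entry in row $C(1)$ is $\nu(x)=x$.

Now let $\Theta$ be oriented. Given $X\subseteq S$ and a word $w$ in $S$, read
$w$ from left to right. If the current letter $s$ belongs to $X$, erase it.
Otherwise keep it, and replace $X$ by $(X\cup\{s\})\setminus\{t: s\to t\}$.
Denote the resulting word by $\mathsf r_X(w)$ and the final set by $X\cdot w$.
Symmetrically, reading from right to left and removing $\{t: t\to s\}$ instead,
define a word $\mathsf l_Y(w)$ and a set $w\cdot Y$, for $Y\subseteq S$.

Index the rows and columns by pairs of subsets of $S$. For all $X,Y$, let
$\Psi(w)$ have the value of $\mathsf l_Y(\mathsf r_X(w))$ in $W$ as its entry
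in row $(X,\mathsf r_X(w)\cdot Y)$ and column $(X\cdot w,Y)$. Let all other
entries be zero. Since
$$\mathsf r_X(uv)=\mathsf r_X(u)\,\mathsf r_{X\cdot u}(v),\qquad
\mathsf l_Y(uv)=\mathsf l_{v\cdot Y}(u)\,\mathsf l_Y(v),$$
the map $\Psi$ is a homomorphism on the free monoid. We check that it respects
the defining relations.

The last letter of $ss$ is erased in the first pass. So is the last letter of
$sts$, if $s\to t$. If $s,t$ are not adjacent, then reading one of them does
not affect the decision about the other, the two changes of the current set
commute, and $st=ts$ in $W$. It remains to compare $tst$ with $st$, where
$s\to t$. If $t\in X$, the first letter of $tst$ is erased at once. If
$t\notin X$ and $s\in X$, the first pass turns both words into $t$, with the
same final set. If $s,t\notin X$, the first pass keeps both words, and in both
cases the final set is
$$\{t\}\cup\big((X\cup\{s\})\setminus\{r: s\to r\text{ or }t\to r\}\big).$$
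The second pass then erases the first letter of $tst$. Thus $\Psi$ is defined
on $\HK_\Theta$.

Consider the rows with first coordinate $\emptyset$ and the columns with second
coordinate $\emptyset$. The only nonzero entry of $\Psi(w)$ in these positions
is the value $\nu(w)\in W$ of the word
$\hat w=\mathsf l_\emptyset(\mathsf r_\emptyset(w))$. If $xs=x$ in
$\HK_\Theta$, and $t$ is a vertex with no arrow $t\to s$, then
$xts=xsts=xst=xt$. So, when we start with the empty set, the word kept so far
absorbs on the right every letter of the current set. Hence
$\mathsf r_\emptyset(w)=w$ in $\HK_\Theta$. By symmetry $\hat w=w$ in
$\HK_\Theta$.

Finally, between any two occurrences of $s$ in $\hat w$ there is a letter $t$
with $s\to t$. By Tits' solution of the word problem (\cite{BB},
Theorem~3.3.1), $\hat w$ is a reduced word in the right-angled group $W$, and
two such words with the same value differ only by interchanges of commuting
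letters. These interchanges are valid in $\HK_\Theta$. Therefore $\nu$ is
injective, as required.
\end{proof}

The argument for unoriented graphs applies without change to the $0$-Hecke
monoid of any Coxeter system of finite rank, and it embeds this monoid in a
monoid of real matrices.

\begin{thebibliography}{99}

\bibitem{AbD} C. Abbott, F. Dahmani, Property $P_{naive}$ for acylindrically
hyperbolic groups, Math. Z. 291 (2019), 555--568.

\bibitem{AN} J. Alexander, T. Nishinaka, Non-noetherian groups and primitivity
of their group algebras, J. Algebra 473 (2017), 221--246.

\bibitem{AD1} R. Aragona, A. D'Andrea, Hecke--Kiselman monoids of small
cardinality, Semigroup Forum 86 (2013), 32--40.

\bibitem{AD2} R. Aragona, A. D'Andrea, Normal form in Hecke--Kiselman monoids
associated with simple oriented graphs, Algebra Discrete Math. 30 (2020),
161--171.

\bibitem{BdH} Y. Benoist, P. de la Harpe, Adh\'erence de Zariski des groupes de
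Coxeter, Compos. Math. 140 (2004), 1357--1366.

\bibitem{BL} D. J. Benson, K. J. Lim, Simple modules for affine nilCoxeter
algebras, arXiv:2607.24247.

\bibitem{BB} A. Bj\"orner, F. Brenti, Combinatorics of Coxeter Groups,
Springer, 2005.

\bibitem{BH} B. Brink, R. B. Howlett, A finiteness property and an automatic
structure for Coxeter groups, Math. Ann. 296 (1993), 179--190.

\bibitem{Edg} T. Edgar, Universal reflection subgroups and exponential growth
in Coxeter groups, Comm. Algebra 41 (2013), 1558--1569.

\bibitem{EM} C. C. Elgot, J. E. Mezei, On relations defined by generalized
finite automata, IBM J. Res. Develop. 9 (1965), 47--68.

\bibitem{For} E. Formanek, Group rings of free products are primitive,
J. Algebra 26 (1973), 508--511.

\bibitem{Fors} L. Forsberg, Effective representations of Hecke--Kiselman
monoids of type $A$, arXiv:1205.0676.

\bibitem{GM} O. Ganyushkin, V. Mazorchuk, On Kiselman quotients of $0$-Hecke
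monoids, Int. Electron. J. Algebra 10 (2011), 174--191.

\bibitem{GMP} L. A. Gilch, S. M\"uller, J. Parkinson, Limit theorems for random
walks on Fuchsian buildings and Kac--Moody groups, arXiv:1411.7496.

\bibitem{Hum} J. E. Humphreys, Reflection Groups and Coxeter Groups, Cambridge
University Press, 1990.

\bibitem{KM} G. Kudryavtseva, V. Mazorchuk, On Kiselman's semigroup, Yokohama
Math. J. 55 (2009), 21--46.

\bibitem{Lam} T. Y. Lam, A First Course in Noncommutative Rings, 2nd ed.,
Springer, 2001.

\bibitem{Lus} G. Lusztig, Affine Hecke algebras and their graded version,
J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem{MR} T. Marquis, S. Raum, On the centre of Iwahori--Hecke algebras,
arXiv:2209.06610.

\bibitem{MO} A. M\c{e}cel, J. Okni\'nski, Gr\"obner basis and the automaton
property of Hecke--Kiselman algebras, arXiv:1811.09060.

\bibitem{Nor} P. N. Norton, $0$-Hecke algebras, J. Austral. Math. Soc. Ser. A
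27 (1979), 337--357.

\bibitem{OW} J. Okni\'nski, M. Wiertel, On the radical of a Hecke--Kiselman
algebra, arXiv:1912.01510.

\bibitem{Pas} D. S. Passman, The Algebraic Structure of Group Rings, Wiley,
1977.

\bibitem{Row} L. H. Rowen, Ring Theory, Vol. II, Academic Press, 1988.

\bibitem{Vig} M.-F. Vign\'eras, Alg\`ebres de Hecke affines g\'en\'eriques,
Represent. Theory 10 (2006), 1--20.

\end{thebibliography}

\end{document}
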